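# A SHORT PROOF OF THE CONSISTENCY OF $\mathbb L_2$-BOOSTING ON THE GENERALIZED HOEFFDING DECOMPOSITION

Claude

*Autonomous unpublished manuscript*

*Abstract:* Champion, Chastaing, Gadat and Prieur proved that $\mathbb L_2$-boosting on an estimated hierarchically orthogonal dictionary is consistent in high dimension. We give a short proof of this theorem and of the accompanying rate for the dictionary. It uses one orthogonality relation, one application of the scalar Hoeffding inequality, and the divergence of the harmonic series. The same proof allows polynomially many iterations and any noise of finite variance. The original argument treats the dictionary functions as having unit norm. We replace this convention by a weaker condition on the step length, and show that the condition cannot be dropped.

*Key words and phrases:* $\mathbb L_2$-boosting, consistency, dependent variables, generalized ANOVA decomposition, greedy algorithm.

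## 1. Introduction

A functional ANOVA decomposition separates a regression function into main effects and interactions. For dependent inputs, the components are identified by hierarchical orthogonality (Stone (1994), Hooker (2007), Chastaing, Gamboa and Prieur (2012)). These constraints involve the unknown law of the inputs, so a basis that satisfies them must be estimated. Chastaing, Gamboa and Prieur (2015) do this by an empirical Gram-Schmidt procedure.

Champion, Chastaing, Gadat and Prieur (2013), hereafter CCGP, run the $\mathbb L_2$-boosting of Friedman (2001) on the estimated basis. Their main theorem states that the result is consistent for an $\ell_1$-sparse signal, even with exponentially many inputs.

Their proof follows Bühlmann (2006). It introduces a "phantom" algorithm that makes the empirical selections but the population updates. The gap between the two algorithms is bounded by an induction that loses a factor $5/2$ at each step. On a suitable event the phantom is a weak greedy algorithm, to which a rate theorem is applied (Temlyakov (2000), Champion et al. (2014); see Spivak and Temlyakov (2026) for a recent account). Altogether the proof takes seven lemmas, this rate theorem, a matrix concentration inequality, a perturbation analysis of inverse Gram matrices and a truncation of the noise.

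The proof given here takes two short lemmas and quotes only Hoeffding's inequality. It follows the algorithm that is actually run, and rests on three observations.

- The error on a basis function lies in the space to which that function is orthogonal. This bounds the error without inverting an empirical matrix.
- The boosting steps $c_k$ are square summable, whereas a persistent excess of empirical risk would force $|c_k|\gtrsim k^{-1/2}$.
- All the functions involved are combinations of one deterministic bounded family. A single deviation bound therefore serves for the basis, the design and the noise.

Several of these ideas have earlier sources. The closest work in method is Zhang and Yu (2005). They split the risk of boosting into an optimization error, relative to a reference function, and a uniform deviation over an $\ell_1$ ball. Their consistency theorem concerns restricted steps, and they discuss relaxations in an appendix. Bühlmann (2006) remarks that their approach may extend to growing dimension. The $\ell_1$ comparison of empirical and true quadratic risks is that of Greenshtein and Ritov (2004). Playing square summable steps against the harmonic series goes back to Jones (1987); see also Temlyakov (2000). Bounding the greedy correlation from below through an $\ell_1$ norm is due to DeVore and Temlyakov (1996). Our contribution is to combine these ideas, in a direct form, with the treatment of the estimated basis.

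Section 2 describes the model and the estimator, and Section 3 states the results. Section 4 gives an example on the step length, and Section 5 concludes. The two theorems are proved in the Appendix. Statement numbers of CCGP refer to the 2013 arXiv version.

## 2. Estimation of the components of the decomposition

### 2.1 Notation

Let $\mathbf X=(X_1,\dots,X_p)$, where $p=p_n$, and let
$$Y=\tilde f(\mathbf X)+\varepsilon,$$
with $\varepsilon$ centered and independent of $\mathbf X$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(P_{\mathbf X})$. An i.i.d. $n$-sample is split into two parts $\mathcal O_1$ and $\mathcal O_2$, of sizes $n_1=n_2=n/2$. Their empirical inner products are $\langle\cdot,\cdot\rangle_{n_1}$ and $\langle\cdot,\cdot\rangle_{n_2}$, with associated seminorms $\|\cdot\|_{n_1}$ and $\|\cdot\|_{n_2}$.

### 2.2 The hierarchically orthogonal basis

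As in Section 3 of CCGP, the interactions have order at most two and the truncation level $L$ is fixed. For each $i$, let $1,\psi^i_1,\dots,\psi^i_L$ be orthonormal in $L^2(P_{X_i})$. For $i<j$, let $A^{ij}$ be the Gram matrix of $\psi^i_1,\dots,\psi^i_L,\psi^j_1,\dots,\psi^j_L$.

We use a single index $a$ for the basis, and attach to it a function $t_a$ and a space $V_a$:

- for a main effect, $t_a=\psi^i_l$ and $V_a=\{0\}$;
- for an interaction, $t_a=\psi^i_l\otimes\psi^j_m$ with $i<j$, and $V_a=\mathrm{Span}\{1,\psi^i_1,\dots,\psi^i_L,\psi^j_1,\dots,\psi^j_L\}$.

The hierarchically orthogonal function $\phi_a$ is defined by
$$\phi_a\in t_a+V_a,\qquad \langle\phi_a,v\rangle=0\quad\text{for all }v\in V_a. \tag{2.1}$$
The signal is $\tilde f=\sum_a\beta^0_a\phi_a$.

### 2.3 The two-step procedure

**Step 1: empirical Gram-Schmidt.** Using $\mathcal O_1$, choose $\hat\phi_a$ such that
$$\hat\phi_a\in t_a+V_a,\qquad \langle\hat\phi_a,v\rangle_{n_1}=0\quad\text{for all }v\in V_a. \tag{2.2}$$
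These are least-squares normal equations, so a solution exists. Remark 1 in the Appendix covers the variant in which the constant term is computed last.

**Step 2: $\mathbb L_2$-boosting.** Fix $\gamma\in(0,1]$ and set $G_0=0$. For $k\ge1$, choose $a_k$ to maximize $|\langle Y-G_{k-1},\hat\phi_a\rangle_{n_2}|$, and set
$$c_k=\langle Y-G_{k-1},\hat\phi_{a_k}\rangle_{n_2},\qquad G_k=G_{k-1}+\gamma c_k\hat\phi_{a_k}. \tag{2.3}$$
The estimator is $\hat f=G_{k_n}$.

## 3. Consistency of the estimator

### 3.1 Assumptions

All constants below are independent of $n$.

**Bounded Assumptions $(\mathbf H_b)$.**

- $(\mathbf H_b^1)$ $\|\psi^i_l\|_\infty\le M$ for all $i,l$. Necessarily $M\ge1$.
- $(\mathbf H_b^2)$ $p_n=\mathcal O(\exp(Cn^{1-\xi}))$ for some $C>0$ and $0<\xi\le1$.
- $(\mathbf H_b^{3,\vartheta})$ $\det A^{ij}\ge c\,n^{-\vartheta}$ for all $i<j$, where $c>0$ and $\vartheta\ge0$.

**Noise Assumption $(\mathbf H_{\varepsilon,2})$.** $\mathbb E\varepsilon^2\le\sigma^2<\infty$. CCGP require a moment of order $q>4/\xi$, which is stronger.

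**Sparsity Assumption $(\mathbf H_s)$.** $\sum_a|\beta^0_a|\le B$.

**Step Assumption $(\mathbf H_\gamma)$.** $\gamma\Lambda<2$, where $\Lambda=\sup_{n,a}\|\phi_a\|^2$.

CCGP do not list the last assumption. However, the proofs of their Lemmas 6 and 7 use $\|\phi_a\|=1$, and this implies $(\mathbf H_\gamma)$ for every $\gamma\in(0,1]$. Section 4 shows that their theorem fails if no such condition is understood. Remark 2 in the Appendix shows that the condition is unnecessary once the dictionary is rescaled.

### 3.2 Main results

**Theorem 1.** *Under $(\mathbf H_b)$ with $\vartheta<\xi/2$,*
$$\max_a\|\hat\phi_a-\phi_a\|=\mathcal O_P(n^{\vartheta-\xi/2}).$$

**Theorem 2 (Consistency of the $\mathbb L_2$-boosting).** *Assume $(\mathbf H_b)$ with $\vartheta<\xi/2$, together with $(\mathbf H_{\varepsilon,2})$, $(\mathbf H_s)$ and $(\mathbf H_\gamma)$. Then, for any sequence $k_n\ge1$,*
$$\|\hat f-\tilde f\|^2=\mathcal O_P\left(\frac1{\sqrt{\log(k_n+1)}}+k_n\,n^{\vartheta-\xi/2}\right).$$
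*In particular, $\|\hat f-\tilde f\|\to0$ in probability whenever $k_n\to\infty$ and $k_n=o(n^{\xi/2-\vartheta})$.*

Theorem 1 is Theorem 1 of CCGP. Their Theorem 2 asserts consistency for $k_n=C\log n$ with $C<(\xi/2-\vartheta)/(2\log3)$. The statement above gives this for every $C>0$.

*Sketch of proof of Theorem 2.* Put $\bar f=\sum_a\beta^0_a\hat\phi_a$, which is close to $\tilde f$ by Theorem 1. After $K$ steps, the empirical risk of $G_K$ exceeds that of $\bar f$ by at most $\mathcal O_P(1/\sqrt{\log(K+1)})$, and the coefficients of $G_K$ have $\ell_1$ norm $\mathcal O_P(\sqrt K)$. For such functions, the empirical and true excess risks differ by $\mathcal O_P(Kn^{\vartheta-\xi/2})$.

## 4. An example: the role of the step length

With dependent inputs, the functions (2.1) can have norm larger than one, and the update (2.3) can then overshoot. The following example shows that the constant $2$ in $(\mathbf H_\gamma)$ cannot be increased. It is not used in the proofs of the theorems.

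**Proposition 1.** *Let $\gamma\in(0,1]$ and $\Lambda>2/\gamma$. There is a model with $p=2$, $L=1$, Gaussian noise and $\max_a\|\phi_a\|^2=\Lambda$ that satisfies $(\mathbf H_b)$ with $\vartheta=0$ and $(\mathbf H_s)$, and in which $\|\hat f-\tilde f\|\to\infty$ in probability whenever $k_n\to\infty$.*

*Proof.* Put $b=2(\Lambda-1)$, and define
$$\psi(x)=\sqrt{1+b}\;\mathrm{sign}(x)\,\mathbf 1\{|x|\le1/(1+b)\},\qquad \chi=\psi^2-1\in\{-1,b\}.$$
Give $\mathbf X$ the density $\frac14\big(1+\chi(x_1)\chi(x_2)/(2b)\big)$ on $[-1,1]^2$. This density is at least $1/8$, has uniform marginals, and is even in each variable. Hence $1$, $\phi_1=\psi(x_1)$, $\phi_2=\psi(x_2)$ and $\phi_3=\phi_1\phi_2$ are orthogonal. Their squared norms are $1,1,1$ and $1+b/2=\Lambda$. Take $\tilde f=\phi_3$.

Write $\Gamma_{aa'}=\langle\hat\phi_a,\hat\phi_{a'}\rangle_{n_2}$ and $z_a(k)=\langle Y-G_k,\hat\phi_a\rangle_{n_2}$. By the law of large numbers, $\Gamma\to\mathrm{diag}(1,1,\Lambda)$ and $z(0)\to(0,0,\Lambda)$ in probability. Let $\mu=\gamma\Lambda/2>1$. With probability tending to one, for $a=1,2$,
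$$\gamma\Gamma_{33}-1\ge\mu\ge1+\gamma|\Gamma_{a3}|,\qquad |z_a(0)|<|z_3(0)|.$$

Suppose that $|z_a(k)|<|z_3(k)|$ for $a=1,2$. Then the next step selects $\hat\phi_3$, and $z(k+1)=z(k)-\gamma z_3(k)\Gamma_{\cdot3}$. Therefore
$$|z_a(k+1)|<\mu|z_3(k)|\le|z_3(k+1)|,\qquad a=1,2.$$
By induction, $G_k=\theta_k\hat\phi_3$ for some scalar $\theta_k$, and $|z_3(k)|\ge\mu^k|z_3(0)|$. Since $z_3(k)=z_3(0)-\theta_k\Gamma_{33}$, we get $|\theta_{k_n}|\to\infty$ in probability. Finally, $\|\hat\phi_3\|\ge\|\phi_3\|$ by (2.1). $\square$

## 5. Conclusions and Perspectives

The consistency theorem of CCGP follows from the decrease of the empirical risk, with no comparison to a population algorithm. The proof never uses the independence of $\mathcal O_1$ and $\mathcal O_2$, so both steps may also be run on the whole sample.

We have not tried to optimize the rate. For $k_n\asymp\log n$, our bound is slower than the one that can be extracted from the original argument. For $k_n\asymp n^\alpha$ with $0<\alpha<\xi/2-\vartheta$, a range that the original argument does not reach, it gives $\|\hat f-\tilde f\|^2=\mathcal O_P((\log n)^{-1/2})$. A growing truncation level $L$ is not considered here.

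## 6. Appendix

### 6.1 Notation and reminder

Let $\mathcal T$ consist of the constant $1$ and all the $t_a$. This family is deterministic and bounded by $M^2$, and its cardinality is $N\le(1+Lp_n)^2$. Its elements are distinct tensor products of linearly independent functions, so they are linearly independent as functions on $\mathbb R^p$. For $g=\sum_{t\in\mathcal T}g_t\,t$, we may thus set
$$|g|_1=\sum_{t\in\mathcal T}|g_t|.$$

We use the following form of the inequality of Hoeffding (1963). If $Z_1,\dots,Z_m$ are independent and $|Z_s|\le b_s$, then for $x>0$,
$$P\left(\Big|\frac1m\sum_s(Z_s-\mathbb EZ_s)\Big|>x\Big(\frac1m\sum_sb_s^2\Big)^{1/2}\right)\le2e^{-mx^2/2}. \tag{6.1}$$

### 6.2 A deviation bound

Let $\delta_n$ be the maximum, over $t,t'\in\mathcal T$ and $r=1,2$, of $|\langle t,t'\rangle_{n_r}-\langle t,t'\rangle|$ and $|\langle\varepsilon,t\rangle_{n_2}|$. By bilinearity, for all $g,h\in\mathrm{Span}\,\mathcal T$, random or not,
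$$|\langle g,h\rangle_{n_r}-\langle g,h\rangle|\le\delta_n|g|_1|h|_1,\qquad|\langle\varepsilon,g\rangle_{n_2}|\le\delta_n|g|_1. \tag{6.2}$$

**Lemma 1.** *Under $(\mathbf H_b^1)$, $(\mathbf H_b^2)$ and $(\mathbf H_{\varepsilon,2})$, we have $\delta_n=\mathcal O_P(n^{-\xi/2})$.*

*Proof.* Take $m=n/2$ and $x=\tau n^{-\xi/2}$ in (6.1). Apply it to each product $tt'$ on each sample, with $b_s=M^4$. Apply it also, conditionally on the noise, to the variables $\varepsilon^st(\mathbf x^s)$ on $\mathcal O_2$. These have conditional means $\varepsilon^s\,\mathbb Et(\mathbf X)$ and bounds $b_s=M^2|\varepsilon^s|$. Outside an event of probability at most $6N^2\exp(-\tau^2n^{1-\xi}/4)$, we obtain
$$\delta_n\le\tau n^{-\xi/2}\big(M^4+M^2\|\varepsilon\|_{n_2}\big)+M^2|\langle\varepsilon,1\rangle_{n_2}|.$$
Since $\log(6N^2)=\mathcal O(n^{1-\xi})$, this probability tends to zero as $\tau\to\infty$, uniformly in $n$. By Markov's inequality, $\|\varepsilon\|_{n_2}=\mathcal O_P(1)$ and $\langle\varepsilon,1\rangle_{n_2}=\mathcal O_P(n^{-1/2})$. $\square$

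### 6.3 Proof of Theorem 1

Step 1 does not involve the noise, so for Theorem 1 alone one may take $\varepsilon=0$ in Lemma 1.

For an interaction, the $2L+1$ generators of $V_a$ have Gram matrix $\mathrm{diag}(1,A^{ij})$. Its trace is $2L+1$ and its determinant is at least $cn^{-\vartheta}$. Its smallest eigenvalue is therefore at least $(2L+1)^{-2L}cn^{-\vartheta}$. By the Cauchy-Schwarz inequality,
$$|v|_1\le\kappa_n\|v\|\quad\text{for all }v\in V_a,\qquad\text{where }\kappa_n^2=(2L+1)^{2L+1}c^{-1}n^{\vartheta}. \tag{6.3}$$
Taking $v=1$ shows that $\kappa_n\ge1$. Set $\eta_n=\kappa_n^2\delta_n$. By Lemma 1, $\eta_n=\mathcal O_P(n^{\vartheta-\xi/2})$, which tends to zero.

By (2.1), $t_a-\phi_a$ is the orthogonal projection of $t_a$ on $V_a$. Both $t_a-\phi_a$ and $\phi_a$ thus have norm at most $\|t_a\|\le M$, and
$$|\phi_a|_1\le1+M\kappa_n\le2M\kappa_n.$$

By (2.2) and (6.2),
$$|\langle\hat\phi_a,v\rangle|\le\delta_n|\hat\phi_a|_1|v|_1\quad\text{for all }v\in V_a. \tag{6.4}$$
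The error $h=\hat\phi_a-\phi_a$ belongs to $V_a$, so it is orthogonal to $\phi_a$. Hence
$$\|h\|^2=\langle\hat\phi_a,h\rangle\le\delta_n\kappa_n|\hat\phi_a|_1\|h\|.$$
This gives $\|h\|\le\delta_n\kappa_n|\hat\phi_a|_1$, and then $|h|_1\le\eta_n|\hat\phi_a|_1$ by (6.3). On the event $\{\eta_n\le1/2\}$, it follows that $|\hat\phi_a|_1\le|\phi_a|_1+\frac12|\hat\phi_a|_1$. On this event, for every $a$,
$$|\hat\phi_a|_1\le4M\kappa_n,\qquad\|\hat\phi_a-\phi_a\|\le4M\eta_n. \tag{6.5}$$
This proves Theorem 1. $\square$

**Remark 1.** Algorithm 1 of CCGP first computes a function $w$, equal to $t_a$ plus a combination of the nonconstant generators of $V_a$, that is empirically orthogonal to these generators. It then sets $\hat\phi_a=w-\langle w,1\rangle_{n_1}$. For every generator $e$ of $V_a$, including $e=1$, one has $\langle\hat\phi_a,e\rangle=\langle w,e\rangle-\langle w,e\rangle_{n_1}$. Moreover $|w|_1\le|\hat\phi_a|_1$. So (6.4) still holds, and it is our only use of the orthogonality in (2.2). If the constant subtracted is $\langle t_a,1\rangle_{n_1}$, as in their Lemma 4, only the case $e=1$ changes, and then $|\langle\hat\phi_a,1\rangle|\le\delta_n$. Both theorems therefore hold for these variants.

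### 6.4 Proof of Theorem 2

Recall that $\bar f=\sum_a\beta^0_a\hat\phi_a$. The next lemma is deterministic.

**Lemma 2.** *Suppose that $\gamma(2-\gamma\|\hat\phi_a\|_{n_2}^2)\ge\rho>0$ for all $a$, and put $R=B+\|Y\|_{n_2}/\sqrt\rho$. Then, for every $K\ge1$,*
$$B+\sum_{k\le K}|c_k|\le R\sqrt K,\qquad\|Y-G_K\|_{n_2}^2-\|Y-\bar f\|_{n_2}^2\le\frac{2R^2}{\sqrt{\log(K+1)}}.$$

*Proof.* Expanding the square in (2.3) gives
$$\|Y-G_{k-1}\|_{n_2}^2-\|Y-G_k\|_{n_2}^2=\gamma\big(2-\gamma\|\hat\phi_{a_k}\|_{n_2}^2\big)c_k^2\ge\rho c_k^2.$$
So the empirical risk is nonincreasing, and $\sum_kc_k^2\le\|Y\|_{n_2}^2/\rho\le R^2$. The first claim follows by the Cauchy-Schwarz inequality.

Let $\Delta$ be the left-hand side of the second claim. We may assume $\Delta>0$. For $1\le k\le K$, the function $\bar f-G_{k-1}$ is a combination of the $\hat\phi_a$ whose coefficients have $\ell_1$ norm at most $R\sqrt k$. Monotonicity of the risk, convexity of the square and the choice of $a_k$ give, in turn,
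$$\Delta\le\|Y-G_{k-1}\|_{n_2}^2-\|Y-\bar f\|_{n_2}^2\le2\langle Y-G_{k-1},\bar f-G_{k-1}\rangle_{n_2}\le2R\sqrt k\,|c_k|.$$
Square, divide by $k$ and sum over $k\le K$. This yields $\Delta^2\log(K+1)\le4R^2\sum_kc_k^2\le4R^4$. $\square$

We now prove the theorem. On $\{\eta_n\le1/2\}$, Pythagoras' theorem, (6.2) and (6.5) give
$$\|\hat\phi_a\|_{n_2}^2\le\|\phi_a\|^2+\|\hat\phi_a-\phi_a\|^2+\delta_n|\hat\phi_a|_1^2\le\Lambda+24M^2\eta_n. \tag{6.6}$$
Thus, with probability tending to one, (6.5) holds and Lemma 2 applies with $\rho=\gamma(2-\gamma\Lambda)/2$. We work on this event. Note that $R=\mathcal O_P(1)$, because $\mathbb E\|Y\|_{n_2}^2\le M^2B^2+\sigma^2$.

Let $g$ be either $\hat f$ or $\bar f$. All the $\phi_a$ and $\hat\phi_a$ have $|\cdot|_1$ norm at most $4M\kappa_n$, so the first claim of Lemma 2 gives $|\tilde f-g|_1\le8M\kappa_nR\sqrt{k_n}$. Expand the square of $Y-g=\varepsilon+(\tilde f-g)$ and apply (6.2):
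$$\Big|\,\|Y-g\|_{n_2}^2-\|\varepsilon\|_{n_2}^2-\|\tilde f-g\|^2\Big|\le\delta_n\big(1+|\tilde f-g|_1\big)^2\le(1+8MR)^2k_n\eta_n.$$
Subtracting the two instances of this estimate cancels $\|\varepsilon\|_{n_2}^2$. With the second claim of Lemma 2, we obtain
$$\|\hat f-\tilde f\|^2\le\|\bar f-\tilde f\|^2+\frac{2R^2}{\sqrt{\log(k_n+1)}}+2(1+8MR)^2k_n\eta_n.$$
Finally, $\|\bar f-\tilde f\|\le4MB\eta_n$ by (6.5), and $\eta_n=\mathcal O_P(n^{\vartheta-\xi/2})$. This proves Theorem 2. $\square$

**Remark 2.** Suppose that Step 2 is run on the rescaled functions $\hat\phi_a/s_a$, where $s_a=\max(1,\|\hat\phi_a\|_{n_2})$. Then Theorem 2 holds for every $\gamma\in(0,1]$, without $(\mathbf H_\gamma)$. Indeed, $\Lambda\le M^2$ always holds, so (6.6) gives $1\le s_a\le4M$. Lemma 2 applies with $\rho=\gamma$ and with $4MB$ in place of $B$, and the rest of the proof is unchanged.

Exact normalization, $s_a=\|\hat\phi_a\|_{n_2}$, is covered in the same way when $\inf_{n,a}\|\phi_a\|>0$. In that case $s_a^2\ge\|\phi_a\|^2-16M^2\eta_n$ stays bounded away from zero with probability tending to one, and only the constants change.
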